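\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{prbl}[lma]{Problem}

\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\V}{\mathrm V}
\newcommand{\K}{\mathrm K}
\newcommand{\ca}{C*-algebra}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Pureness and the Cuntz semigroup of a Jiang--Su stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cuntz semigroup, Jiang--Su algebra, pure C*-algebra, separativity}

\begin{abstract}
We prove that a \ca{} $A$ is pure if and only if the first factor embedding induces an isomorphism $\Cu(A)\cong\Cu(A\otimes\ZZ)$. No assumption of simplicity, nuclearity, separability, finiteness or low rank is made. The main step is to show that the Cuntz semigroup of a pure \ca{} is weakly separative. We also show that $A\otimes\ZZ$ has real rank zero whenever $A$ has real rank zero and no elementary subquotients, and that it has stable rank one whenever $A$ does. In both cases we compute $\Cu(A\otimes\ZZ)$.
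\end{abstract}

\maketitle

\section*{Introduction}

Tensoring with the Jiang--Su algebra $\ZZ$ \cite{JS} has a regularizing effect on comparison theory. For any \ca{} $A$, the Cuntz semigroup of $A\otimes\ZZ$ is almost unperforated \cite{R04} and almost divisible. Following Winter \cite{W}, a \ca{} whose Cuntz semigroup has these two properties is called \emph{pure}. Antoine, Perera and Thiel \cite{APT} showed that $A$ is pure exactly when $\Cu(A)\cong\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$. However, the semigroup on the right may differ from $\Cu(A\otimes\ZZ)$. It is therefore a separate question whether tensoring a pure algebra with $\ZZ$ leaves its Cuntz semigroup unchanged.

Antoine, Perera and Petzka \cite[Corollary 6.12]{APP} gave a positive answer for simple, non-type I algebras of real rank zero and stable rank one. For these algebras they showed that $\Cu(A)\cong\Cu(A\otimes\ZZ)$ is equivalent to almost unperforation of $\V(A)$, and also to the axiom (O5) of almost algebraic order in $\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$. Later, Thiel \cite[Corollary 8.12]{Th} removed the real rank hypothesis from the isomorphism statement for separable, simple, unital algebras. Lin's theorem \cite{Lin} that finite, separable, simple, pure algebras have stable rank one then removed the stable rank hypothesis; see \cite[Proposition 23]{STW}. In a different direction, a recent preprint \cite{OAI} shows that separable, nuclear, pure algebras absorb $\ZZ$, which settles the question for them.

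Our main result, Theorem \ref{thm:main}, settles it in general: \emph{a \ca{} $A$ is pure if and only if the embedding $j\colon A\to A\otimes\ZZ$, $a\mapsto a\otimes1$, induces an isomorphism of Cuntz semigroups.} This covers, for example, the algebras $C(X,D)$ with $X$ compact metric and $D$ simple, unital, stably finite, pure and not nuclear, which are pure by \cite[Theorem 5.11]{SV}.

The earlier arguments do not extend to this setting. Without nuclearity, pureness does not imply $\ZZ$-stability. Without simplicity, it implies neither stable rank one nor cancellation. Nor can one simply pass to multiples: Liu and Zhang \cite{LZ} recently found a $\ZZ$-stable algebra whose Cuntz semigroup is not nearly unperforated. We use two other tools. The first says that in a pure algebra a positive element can be cut along a boundary of arbitrarily small rank. It is a nonsimple relative of the tracial oscillation zero property of Fu and Lin \cite{FL,Lin}. The second says that the Cuntz semigroup of a pure algebra is weakly separative (Theorem \ref{thm:sep}). Even for $\ZZ$-stable algebras, this was asked in \cite[Problem 2.14]{APP}.

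We then turn to algebras of low rank that need not be pure. The question that motivated \cite{APP} is whether $A\otimes\ZZ$ has real rank zero when $A$ has real rank zero and no elementary subquotients. There, the semigroup $\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$ was shown to be algebraic, as evidence for a positive answer. We prove that the answer is positive, and we compute $\Cu(A\otimes\ZZ)$ from $\V(A)$ (Theorem \ref{thm:rr0}). We also show that stable rank one passes from $A$ to $A\otimes\ZZ$, as asked in \cite[Remark 2.17]{APP}, and that in this case $\Cu(A)$ determines $\Cu(A\otimes\ZZ)$ (Theorem \ref{thm:sr1}). Finally, we remove simplicity, stable rank one and separativity from \cite[Corollaries 6.10 and 6.12]{APP}, keeping stable finiteness only for the condition that involves (O5). We do not compute $\Cu(A\otimes\ZZ)$ for an arbitrary \ca{}.

After some preliminaries, Section \ref{sec:boundaries} constructs small boundaries and Section \ref{sec:sep} establishes weak separativity. Section \ref{sec:proj} describes the projections of $A\otimes\ZZ$. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:low} treats algebras of low rank.

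\section{Preliminaries}

We collect the standard facts that will be used; a general reference is \cite{APT}. When convenient we replace $A$ by $A\otimes\KK$, so that every element of $\Cu(A)$ is the class $[a]$ of some $a\in A_+$.

\begin{pgr}[Cuntz semigroups and Hilbert modules]\label{pgr:cu}
We write $\her(a)=\overline{aAa}$, $H_a=\overline{aA}$ and $\infty x=\sup_n nx$. For an open set $U\subseteq(0,\infty)$, we let $a_U$ denote $f(a)$, where $f\geq0$ is a continuous function that is positive exactly on $U$. Its class does not depend on $f$, and $[a_U]\ll[a_V]$ if $\overline U$ is a compact subset of $V$.

If $a\leq b$ are self-adjoint, then $(a-t)_+\precsim(b-t)_+$ for $t\geq0$. If $a\precsim b$ and $\varepsilon>0$, there is $r$ with $r^*r=(a-\varepsilon)_+$ and $rr^*\in\her(b)$, so that $H_{(a-\varepsilon)_+}$ embeds isometrically in $H_b$. A countably generated Hilbert module $H$ has a class $[H]\in\Cu(A)$, with $[H_a]=[a]$; see \cite{CEI}. We write $\theta_{\eta,\xi}$ for the operator $\zeta\mapsto\eta\ip\xi\zeta$.

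Every Cuntz semigroup satisfies (O5): if $x+z\leq y$, $x'\ll x$ and $z'\ll z$, then there is $c\geq z'$ with $x'+c\leq y\leq x+c$.

Let $\alpha\colon S\to T$ be a $\Cu$-morphism that is an order-embedding, and let $X\in T$. If every $X'\ll X$ satisfies $X'\leq\alpha(x)\leq X$ for some $x\in S$, then $X\in\alpha(S)$. Indeed, $X$ is then the supremum of an increasing sequence in $\alpha(S)$.
\end{pgr}

\begin{pgr}[Functionals]\label{pgr:fun}
A functional is a map $\lambda\colon\Cu(A)\to[0,\infty]$ that preserves zero, addition, order and suprema of increasing sequences. It corresponds to the quasitrace $\tau(a)=\int_0^\infty\lambda[(a-t)_+]\,dt$; see \cite[Proposition 4.2]{ERS}. Suppose that $m=\lambda[d]<\infty$. Then $\tau$ is linear on commutative subalgebras of $\her(d)$, and
\begin{equation}\label{eq:lip}
|\tau(a)-\tau(b)|\leq m\|a-b\|\qquad\text{for }a,b\in\her(d)_+.
\end{equation}
The estimate holds because $(a-t-\|a-b\|)_+\precsim(b-t)_+$ for $t\geq0$.
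\end{pgr}

\begin{pgr}[Pure \ca{}s]\label{pgr:pure}
Write $x<_sy$ if $(n+1)x\leq ny$ for some $n$. The algebra $A$ is pure if $x<_sy$ implies $x\leq y$ in $\Cu(A)$, and if for all $x'\ll x$ and $n\geq1$ there is $u$ with $nu\leq x$ and $x'\leq(n+1)u$. Quotients of pure algebras are pure, and so are $\ZZ$-stable algebras \cite[Proposition 5.2]{APTV}. A pure algebra $A$ has the following properties.

(P1) Let $s\ll[a]$ and $n\geq1$. There are pairwise orthogonal positive contractions $e_1,\dots,e_n\in\her(a)$, pairwise equivalent in the sense that $e_i=r^*r$ and $e_k=rr^*$, and positive contractions $p_i$ with $e_ip_i=p_i$ and $s\leq(n+1)[(p_i-\frac12)_+]$. In particular, $n[e_i]\leq[a]$. This follows from almost divisibility, \ref{pgr:cu} and functional calculus.

(P2) If $\gamma<1$ and $\lambda(x)\leq\gamma\lambda(y)$ for all functionals $\lambda$, then $x\leq y$ \cite[Proposition 6.2]{ERS}.

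(P3) The semigroup $\Cu(A)$ is a semimodule over $\Cu(\ZZ)=\mathbb N\sqcup(0,\infty]$, and $\Cu$-morphisms between such semimodules are linear \cite[Sections 7.1 and 7.3]{APT}. We write $t\cdot x$ for the action of $t\in(0,\infty)$, and $nx$ for ordinary multiples. The action is additive and preserves order and suprema in each variable, and $\lambda(t\cdot x)=t\lambda(x)$. We have $1\cdot x\leq x\leq t\cdot x$ for $t>1$, and $s\cdot x'\ll t\cdot x$ whenever $s<t$ and $x'\ll x$.
\end{pgr}

\begin{pgr}[The Jiang--Su algebra]\label{pgr:Z}
The algebra $\ZZ$ is an inductive limit of dimension drop algebras
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\mid f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}
\]
with $p,q$ coprime, and $\mathbb C\to Z_{p,q}$ is a $KK$-equivalence \cite{JS}. Each $Z_{p,q}$ embeds unitally in some $Z_{n,n+1}$: take $n$ with $p\mid n$ and $q\mid n+1$. The ideals of $A\otimes\ZZ$ have the form $J\otimes\ZZ$ \cite[Lemma 2.13]{BK}. We use $j$ also for the maps that it induces on $\V$ and $\Cu$.

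We need two theorems of Jiang \cite{Ji}. First, projections in $A\otimes\ZZ\otimes\KK$ that generate the same ideal, and have the same class in $\K_0$ of that ideal, are equivalent. Second, if $B$ is unital and $\ZZ$-stable, then $U(B)/U_0(B)\to\K_1(B)$ is bijective.
\end{pgr}

\section{Divisibility and small boundaries}\label{sec:boundaries}

In this section we show how to cut a positive element of a pure algebra along a boundary of small rank. The idea is to push the spectral distribution of a contraction towards $0$ and $1$ by many symmetric steps.

\begin{lma}\label{lma:small}
Let $A$ be pure, let $y\in A$ be a positive contraction, and let $\delta>0$. Then there is a positive contraction $y'$ such that
\[
y'-y\in\her(y-y^2)\quad\text{and}\quad[y'_{(1/4,3/4)}]\leq\delta\cdot[y-y^2].
\]
\end{lma}
\begin{proof}
Put $\varphi(t)=t-t^2$ and $D=\her(\varphi(y))$. Let $\mathcal Y$ be the set of positive contractions $c$ with $c-y\in D$. Since $yD\subseteq D$, we have $\varphi(c)\in D$ for $c\in\mathcal Y$.

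Fix $n\geq1$ and $0<\eta\leq\kappa<\frac14$ such that $N=(1-4\kappa)/\eta$ is an integer. For $0\leq i\leq N$, let $C_i\subset I_i$ be the open intervals with centre $t_i=2\kappa+i\eta$ and radii $2\eta/3$ and $3\eta/4$. The $C_i$ cover $[2\kappa,1-2\kappa]$ and the $I_i$ lie in $[\kappa,1-\kappa]$. Moreover, $I_i$ and $I_l$ have disjoint closures when $|i-l|\geq2$.

Let $c\in\mathcal Y$, and let $\Lambda$ be either the set of odd indices or the set of even indices. For $i\in\Lambda$, apply (P1) to $[c_{C_i}]\ll[c_{I_i}]$ to obtain $2n$ orthogonal elements, and keep two of them, $a_i$ and $b_i$. Set
\[
z_i=\kappa(a_i-b_i),\qquad z=\sum_{i\in\Lambda}z_i.
\]
As $z_i$ is supported on the spectral projection of $c$ for $I_i$, we have $c+z\in\mathcal Y$. We call the passage from $c$ to $c+z$ a \emph{step}. It does not depend on any functional.

Now let $\lambda$ be a functional with $m=\lambda[\varphi(y)]<\infty$. Let $\mu_c$ be the measure on $(0,1)$ given by $\mu_c(U)=\lambda[c_U]$, which has mass at most $m$. Put $\Phi(c)=\tau(\varphi(c))=\int\varphi\,d\mu_c$. By (P1),
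\[
\tau(a_i)=\tau(b_i),\qquad\tau(a_i^2)=\tau(b_i^2)\geq\frac{\mu_c(C_i)}{2n+1},\qquad\lambda[|z_i|]\leq\frac{\mu_c(I_i)}n.
\]
Choose a continuous $g\colon[0,1]\to[0,1]$ that fixes $0$ and $1$, satisfies $|g(t)-t|\leq\eta$, and equals $t_i$ on $I_i$ for $i\in\Lambda$. Then $g(c)$ and $g(c)+z$ lie in $\mathcal Y$, and $g(c)$ commutes with all $a_i$ and $b_i$. Thus
\[
\varphi(g(c)+z)=\varphi(g(c))+\sum_{i\in\Lambda}\big((1-2t_i)z_i-\kappa^2(a_i^2+b_i^2)\big).
\]
Apply $\tau$, and use \eqref{eq:lip} twice to replace $g(c)$ by $c$. With $\gamma=2\kappa^2/(2n+1)$, this gives
\begin{equation}\label{eq:step}
\Phi(c+z)\leq\Phi(c)-\gamma\sum_{i\in\Lambda}\mu_c(C_i)+6\eta m.
\end{equation}

Next we check that a step removes little mass from the intervals of the other parity. For $l\notin\Lambda$, put $d=c_{C_l}$, $q(t)=(2\eta/3)^2-(t-t_l)^2$ and $z'=z_{l-1}+z_{l+1}$, where undefined terms are zero. Since $dz=dz'$, we have
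\[
d\,q(c)\,d=d\,q(c+z)\,d+dz'(c+z-t_l)d+d(c-t_l)z'd.
\]
Hence $[c_{C_l}]\leq[(c+z)_{C_l}]+2[|z'|]$. Summing over $l$ yields
\begin{equation}\label{eq:mass}
\sum_{l\notin\Lambda}\mu_{c+z}(C_l)\geq\sum_{l\notin\Lambda}\mu_c(C_l)-\frac{4m}n.
\end{equation}

Let $c^\sharp$ be obtained from $c$ by an odd step followed by an even step. We have $\sum_i\mu_c(C_i)\geq\Phi(c)-2\kappa m$, where $i$ runs over all indices. So \eqref{eq:step} and \eqref{eq:mass} give
\[
\Phi(c^\sharp)\leq(1-\gamma)\Phi(c)+\big(\gamma(2\kappa+4/n)+12\eta\big)m.
\]
Starting from $y$ and repeating this $k$ times, we obtain $y'\in\mathcal Y$ with
\[
\tfrac3{16}\lambda[y'_{(1/4,3/4)}]\leq\Phi(y')\leq\big((1-\gamma)^k+2\kappa+4/n+12\eta/\gamma\big)m.
\]
Choose first $\kappa$ and $n$, and then $\eta$ and $k$, so that the bracket is less than $3\delta/32$. Then $\lambda[y'_{(1/4,3/4)}]\leq\frac\delta2\lambda[\varphi(y)]$ for every functional, and (P2) applies.
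\end{proof}

We shall need room on both sides of a cut in order to absorb its boundary. The next lemma provides it.

\begin{lma}\label{lma:room}
Let $A$ be pure and let $x'\ll x$ in $\Cu(A)$. There is a positive element $h$ with $[h]=x$ such that $\omega_-=[h_{(3,9)}]$ and $\omega_+=[h_{(0,2)}]$ satisfy
\[
x'+\omega_-\leq[(h-3)_+],\qquad[(h-2)_+]+\omega_+\leq x,\qquad[h_{(1,4)}]\leq\infty(\omega_-+\omega_+).
\]
\end{lma}
\begin{proof}
Write $x=[a]$, scaled so that $x'\leq[(a-9)_+]$. By (P1), there are orthogonal, equivalent positive contractions $e,e'\in\her(a_{(1,4)})$ with $[a_{(3/2,7/2)}]\leq3[(e-\frac12)_+]$. Put $h=a+4e$. Then $[h]=x$ and $(h-9)_+=(a-9)_+$, which gives the first two inequalities.

For the third, we work in a representation that annihilates $h_{(0,2)}$ and $h_{(3,9)}$, and show that it annihilates $h_{(1,4)}$. Let $L$ be the spectral subspace of $a$ for $(1,4)$. It supports $e$ and $e'$, and it reduces $h$. On $L$ we have $1\leq h\leq8$, and hence $2\leq h\leq3$. Therefore $4e=h-a\leq2$ on $L$, so $a_{(3/2,7/2)}$ acts as zero. As $a\leq h\leq3$ on $L$, we get $a\leq\frac32$ there, and so $4e\geq\frac12$ on $L$. It follows that $e'$ acts as zero, and hence so does $e$. Thus $L=0$, and $h_{(1,4)}$ acts as $a_{(1,4)}$, that is, as zero.
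\end{proof}

\begin{cor}\label{cor:cut}
Let $A$ be pure and let $x'\ll x$ in $\Cu(A)$. There are $w_-\ll\omega_-$ and $w_+\ll\omega_+$ with the following property. For every $\delta>0$ there are $x_1\ll x_2$ such that
\[
x'+\omega_-\leq x_1,\qquad x_2+\omega_+\leq x,\qquad x_2\leq x_1+\delta\cdot(w_-+w_+).
\]
\end{cor}
\begin{proof}
Take $h$ and $\omega_\pm$ from Lemma \ref{lma:room}, and let $y=\min((h-2)_+,1)$. As $[y-y^2]\ll[h_{(1,4)}]$, there are $M\geq1$ and $w_\pm\ll\omega_\pm$ with $[y-y^2]\leq M(w_-+w_+)$. Apply Lemma \ref{lma:small} with $\delta/M$. The resulting element $y'$ lies in $\her(y)$ and acts as a unit on $(h-3)_+$. Put $x_1=[(y'-\frac23)_+]$ and $x_2=[(y'-\frac13)_+]$.
\end{proof}

\section{Separativity in pure \ca{}s}\label{sec:sep}

We shall move vectors in a Hilbert module by means of a theorem of R\o rdam \cite[Theorem 2.2]{R88}. It says that if $X=V|X|$ lies in a unital \ca{} and has distance less than $t$ from the invertible elements, then there is a unitary $U$ with $Uf(|X|)=Vf(|X|)$ for all continuous $f$ vanishing on $[0,t]$.

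\begin{lma}\label{lma:move}
Let $\xi,\eta$ be vectors in a Hilbert module $E$ with $\ip\xi\xi=\ip\eta\eta=e^2$, where $e$ is a positive contraction. Assume that $\|\ip\xi\eta\|\leq\frac14$, or that $\|\xi-\eta\|\leq\frac12$, or that $\KK(E)$ has stable rank one. Then there is a unitary $U\in1+\KK(E)$ such that $U\xi p=\eta p$ whenever $ep=p$. In the first case, $U$ can be chosen to fix all vectors orthogonal to $\xi$ and $\eta$.
\end{lma}
\begin{proof}
Let $X=\theta_{\eta,\xi}$. In the first case $\|X^2\|\leq\frac14$, so $X$ has spectral radius at most $\frac12$, and we work in the unitization of $C^*(X)$. In the other cases we work in the unitization of $\KK(E)$, noting in the second case that $X$ is within $\frac12$ of the positive element $\theta_{\xi,\xi}$. In all cases, $X$ has distance at most $\frac12$ from the invertibles.

We have $X^*X\xi p=\xi p$ and $X\xi p=\eta p$. So R\o rdam's theorem with $t=\frac34$ gives a unitary $U$ with $U\xi p=\eta p$. Multiplying $U$ on the right by $g(|X|)$, for a suitable $g\colon[0,1]\to\mathbb T$ with $g(1)=1$, we can make its scalar part equal to $1$.
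\end{proof}

Let $H$ be a countably generated Hilbert $A$-module. Adjoin a unit to $A$, and consider the Hilbert $\tilde A$-module $E=H\oplus\tilde A$ and the vector $\iota=(0,1)$. A \emph{unit vector} is an element $u\in E$ with $\ip uu=1$. Its orthogonal complement $u^\perp$ is a countably generated Hilbert $A$-module, and $\iota^\perp=H$. The next lemma shows that two such complements contain large submodules that are almost orthogonal. No finiteness is assumed.

\begin{lma}\label{lma:orth}
Let $A$ be pure, let $u\in E$ be a unit vector, and let $x_0\ll[u^\perp]$ and $y_0\ll[\iota^\perp]$. There are countably generated submodules $\Omega\subseteq u^\perp$ and $\Omega'\subseteq\iota^\perp$ such that $x_0\leq4[\Omega]$, $y_0\leq4[\Omega']$, and
\[
\|\ip\xi\eta\|\leq\tfrac14\|\xi\|\|\eta\|\qquad\text{for }\xi\in\Omega,\ \eta\in\Omega'.
\]
\end{lma}
\begin{proof}
Put $F=u^\perp$ and $G=\iota^\perp$, and let $T\colon F\to G$ be the restriction of the orthogonal projection onto $G$. The operators $1-T^*T$ and $1-TT^*$ are compact. Let $\delta=1/144$, and let $g\colon[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,2\delta]$ and to $0$ on $[3\delta,1]$. Then $k=g(|T|)\in\KK(F)$ and $k'=g(|T^*|)\in\KK(G)$.

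Let $F_1$ and $G_1$ be the closed ranges of $(|T|-\delta)_+$ and $(|T^*|-\delta)_+$. Then $T$ restricts to an invertible adjointable map $T_1\colon F_1\to G_1$. The module $F$ is the sum of $F_1$ and the closed range of $(k-\frac12)_+$, and similarly for $G$. So there is $s\ll[F_1]=[G_1]$ with
\[
x_0\leq[(k-\tfrac12)_+]+s,\qquad y_0\leq[(k'-\tfrac12)_+]+s.
\]
By (P1), there are orthogonal positive contractions $p_1,p_2\in\KK(F_1)$ such that $s\leq3[(p_i-\frac12)_+]$. Put $r=(T_1^*)^{-1}p_2^{1/2}$ and $p'=\min(rr^*,1)\in\KK(G_1)$. Since $r^*r\geq p_2$, we have $s\leq3[(p'-\frac12)_+]$. Viewing all these elements in $\KK(E)$, we also have $p'p_1=0$, because $rr^*p_1=(T_1^*)^{-1}p_2T_1^{-1}T_1p_1=0$.

Set $w=k+p_1$ and $w'=k'+p'$. As $\|Tk\|\leq3\delta$ and $\|k'T\|\leq3\delta$, we get
\[
\|w'w\|\leq\|w'Tk\|+\|k'Tp_1\|\leq9\delta.
\]
Let $\Omega$ and $\Omega'$ be the closed ranges of $(w-\frac12)_+$ and $(w'-\frac12)_+$. Since $w\geq k$ and $w\geq p_1$, we have $x_0\leq4[\Omega]$. Likewise, $y_0\leq4[\Omega']$. Each $\xi\in\Omega$ has the form $w\xi_0$ with $\|\xi_0\|\leq2\|\xi\|$, and similarly for $\Omega'$. The last estimate follows, as $4\cdot9\delta=\frac14$.
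\end{proof}

The following proof begins by completing the term to be cancelled to a unit, as R\o rdam and Winter do for stable rank one in \cite[Theorem 4.3]{RW}. We then use the classical device of rotating through orthogonal copies, applied to one small piece at a time.

\begin{thm}\label{thm:sep}
Let $A$ be pure, and let $x,y,z',z\in\Cu(A)$ satisfy $z'\ll z$, $z\leq\infty x$ and $z\leq\infty y$. Then
\[
x+z\leq y+z'\implies x\leq y.
\]
In particular, $\Cu(A)$ is weakly separative: if $x+z\ll y+z$ with $z\leq\infty x$ and $z\leq\infty y$, then $x\ll y$.
\end{thm}
\begin{proof}
After shrinking $z$, we may assume that $z\leq Mx_0$ and $z\leq My_0$ for some $M\geq1$, $x_0\ll x$ and $y_0\ll y$. Fix $n>8M$, and write $x=[a]$ and $y=[b]$. Let $a_0=(a-\varepsilon)_+$, with $\varepsilon>0$ so small that $x_0\ll[a_0]$. It suffices to show that $[a_0]\leq y$.

\emph{Step 1: reduction to unit vectors.} Choose a positive contraction of class $z$ that acts as a unit on an element whose class dominates $z'$, and apply Lemma \ref{lma:small} to it. We obtain a positive contraction $c$ with $[c]\leq z$, $z'\leq[(c-\frac34)_+]$ and $[c_{(1/4,3/4)}]\leq\frac1n\cdot z$. Functional calculus on $c$ gives positive contractions $c_0,c_1,c_2$, vanishing on $[0,\frac14]$ as functions of $c$, with
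\[
c_1c_0=c_0,\quad c_2c_1=c_1,\quad z'\leq[c_0]\ll[c_1],\quad[c_2]\leq z,\quad[c_2]\leq[c_0]+\tfrac1n\cdot z.
\]
Since $a\oplus c\precsim b\oplus c_0$, there is an isometric embedding $\phi\colon H_{a_0}\oplus H_{c_1}\to H_b\oplus H_{c_0}$. In $E=H_b\oplus\tilde A$, put
\[
v=\phi(0,c_1^{1/2})+(0,(1-c_1)^{1/2}).
\]
The second summand is orthogonal to the range of $\phi$. So $v$ is a unit vector, $H_{a_0}$ embeds in $v^\perp$, and $v(1-c_2)=\iota(1-c_2)$. We shall prove that $v^\perp\cong\iota^\perp=H_b$.

Call a positive contraction $e\in A$ \emph{small} if $\lambda[e]\leq\frac2n\lambda(z)$ for all functionals $\lambda$, and put $\bar e=(2e-1)_+$. Let $e$ be small, and let $u$ be a unit vector with $u^\perp\cong v^\perp$. The modules given by Lemma \ref{lma:orth} satisfy $z\leq4M[\Omega]$ and $z\leq4M[\Omega']$. Hence $[e]\leq[\Omega],[\Omega']$ by (P2), and there are vectors
\begin{equation}\label{eq:copies}
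\xi\in u^\perp,\quad\eta\in\iota^\perp\quad\text{with}\quad\ip\xi\xi=\ip\eta\eta=\bar e^2,\quad\|\ip\xi\eta\|\leq\tfrac14.
\end{equation}

\emph{Step 2: orthogonal pieces.} Apply (P1) to $[c_0]\ll[c_1]$. This gives elements $e_k$ and $p_k$ in $\her(c_1)$, for $1\leq k\leq n$. Each $e_k$ is small, and $\bar e_kp_k=p_k$. Put $m_k=1-c_2+p_1+\dots+p_k$. Starting with $v_0=v$, we construct unit vectors $v_k$, each the image of $v$ under a unitary, such that $v_km_k=\iota m_k$.

Given $v_{k-1}$, choose $\xi,\eta$ as in \eqref{eq:copies} for $u=v_{k-1}$ and $e=e_k$. The four vectors
\[
v_{k-1}\bar e_k,\qquad\xi,\qquad\eta,\qquad\iota\bar e_k
\]
all have inner square $\bar e_k^2$, and consecutive ones have inner product of norm at most $\frac14$. All four are orthogonal to $v_{k-1}m_{k-1}=\iota m_{k-1}$, because $e_km_{k-1}=0$. Three applications of Lemma \ref{lma:move} give a unitary $U$ that fixes $\iota m_{k-1}$ and sends $v_{k-1}p_k$ to $\iota p_k$. Put $v_k=Uv_{k-1}$.

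\emph{Step 3: the remainder.} Let $e_0=(1-2m_n)_+$, so that $v_n(1-e_0)=\iota(1-e_0)$. We have $e_0\leq c_2$, and $e_0$ is orthogonal to each $(p_k-\frac12)_+$. For a functional with $\lambda(z)<\infty$, it follows that
\[
\lambda[e_0]\leq\lambda[c_2]-\tfrac n{n+1}\lambda[c_0]\leq\tfrac2n\lambda(z).
\]
Thus $e_0$ is small. Choose $\xi,\eta$ as in \eqref{eq:copies} for $u=v_n$ and $e=e_0$, and write $d=\bar e_0$. We still have $v_n(1-d)=\iota(1-d)$.

Consider the polygonal path through
\[
v_n,\qquad v_n(1-d)+\xi,\qquad\iota(1-d)+\eta,\qquad\iota.
\]
On the first and last segments, the inner square has the form $(1-sd)^2+s^2d^2$, which is at least $\frac12$. On the middle segment it is at least $(1-d)^2+\frac12d^2-\frac18\geq\frac13-\frac18$. After normalizing, we get a path of unit vectors from $v_n$ to $\iota$. So the projections $\theta_{v_n,v_n}$ and $\theta_{\iota,\iota}$ are homotopic, and hence unitarily equivalent. Therefore $v^\perp\cong v_n^\perp\cong H_b$, as required.

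For the last assertion, choose $y'\ll y$ and $z'\ll z''\ll z$ with $x+z\leq y'+z'$ and $z''\leq\infty y'$. The first part gives $x\leq y'$.
\end{proof}

\section{Projections in $A\otimes\ZZ$}\label{sec:proj}

For a commutative monoid $M$ with its algebraic preorder, let $M^\natural$ be the set of pairs $(I,g)$ as follows: $I$ is a principal order ideal of $M$, $g\in\Gr(I)$, and $ng$ is the class of an order unit of $I$ for some $n\geq1$. The sum of $(I,g)$ and $(I',g')$ consists of the order ideal generated by $I$ and $I'$, together with the sum of the images of $g$ and $g'$.

The next result extends \cite[Theorem 1]{GJS} and \cite[Theorem 4.13]{APP} to all \ca{}s. The evaluation argument in its proof comes from \cite{GJS}.

\begin{prp}\label{prp:V}
For every \ca{} $A$ we have $\V(A\otimes\ZZ)\cong\V(A)^\natural$. If $A$ is pure, then $j\colon\V(A)\to\V(A\otimes\ZZ)$ is surjective.
\end{prp}
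\begin{proof}
A projection $P\in A\otimes\KK\otimes\ZZ$ may be assumed to lie in $A\otimes\KK\otimes Z_{p,q}$. Its evaluations are homotopic. So it generates the ideal $J\otimes\KK\otimes\ZZ$, where $J$ is the ideal of $A$ determined by $P(0)\in A\otimes\KK\otimes M_p$. Then $I=\V(J)$ is a principal order ideal, and
\[
\Gr(I)=\K_0(J)\cong\K_0(J\otimes Z_{p,q})\cong\K_0(J\otimes\ZZ).
\]
Let $g\in\Gr(I)$ correspond to $[P]$. Evaluation at $0$ shows that $pg$ is the class of the order unit $[P(0)]$ of $I$. The map $[P]\mapsto(I,g)$ is additive, and it is injective by Jiang's first theorem in \ref{pgr:Z}.

Conversely, let $(I,g)\in\V(A)^\natural$. Write $g=[b]-[a]$ and $ng=[x]$ for order units $a,b,x$ of $I$. Then $nb+z=na+x+z$ for some $z\in I$, and $a\leq Mx$ for some $M$. A functional that is finite at $b$ is finite on $I$. So $(1+\frac1{nM})\lambda(a)\leq\lambda(b)$ for all functionals $\lambda$.

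If $A$ is pure, then (P2) gives $a+\varepsilon\cdot a\leq b$ for some $\varepsilon>0$. Choose $d\ll\varepsilon\cdot a$ with $a\leq\infty d$, which is possible as $a$ is compact. By \ref{pgr:cu}, we have $b=a+c$ in $\V(A)$ with $d\leq c$. Thus $c$ is an order unit of $I$ with class $g$, and $j(c)$ corresponds to $(I,g)$. For general $A$, apply the same argument to $j(a)$ and $j(b)$ in the pure algebra $A\otimes\ZZ$.
\end{proof}

\section{Order under the first factor embedding}\label{sec:main}

We first record what a comparison over a dimension drop algebra says inside $\Cu(A)$. Besides the two comparisons at the endpoints, it gives a relation between their complements.

\begin{lma}\label{lma:compl}
Let $u'\ll u$, $g'\ll g$ and $v$ be elements of $\Cu(A)$. Suppose that $u+g\leq v$ holds after mapping to $\Cu(A\otimes Z_{n,n+1})$. Then there are $c_0,c_1\in\Cu(A)$ such that
\[
(n+1)c_0=nc_1,\quad nv\leq nu+c_0,\quad(n+1)u'+c_1\leq(n+1)v,\quad(n+1)g'\leq c_1.
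\]
\end{lma}
\begin{proof}
Write $u=[a]$, $g=[d]$ and $v=[b]$, with $ad=0$. Choose positive contractions $p,p_1\in C^*(a)$, $d_1\in C^*(d)$ and $e=f(a+d)$, where $f$ vanishes near $0$, such that
\[
ep=p,\quad pp_1=p_1,\quad ed_1=d_1,\quad u'\leq[p_1],\quad g'\leq[d_1].
\]
There is $\rho\in A\otimes Z_{n,n+1}$ with $\rho^*\rho=e^2\otimes1$ and $\rho\rho^*\in\her(b\otimes1)$. Put $P(t)=\rho(t)(p\otimes1)\rho(t)^*$. Apply the second case of Lemma \ref{lma:move} along a fine partition of $[0,1]$. It shows that $P(0)$ and $P(1)$ are conjugate by a unitary in $1+\her(b)\otimes M_{n(n+1)}$. Hence $(1-P(t))(b\otimes1)(1-P(t))$ has the same Cuntz class for $t=0$ and $t=1$.

Now $\rho(0)=\rho_0\otimes1_{n+1}$ and $\rho(1)=1_n\otimes\rho_1$, with $\rho_0\in A\otimes M_n$ and $\rho_1\in A\otimes M_{n+1}$. For $i=0,1$, put
\[
P_i=\rho_i(p\otimes1)\rho_i^*,\qquad b_i=(1-P_i)(b\otimes1_{n+i})(1-P_i),\qquad c_i=[b_i].
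\]
Then $(n+1)c_0=nc_1$, and $nv\leq[P_0]+c_0\leq nu+c_0$. The element $\rho_1(p_1\otimes1)\rho_1^*$ is orthogonal to $b_1$, and both lie in $\her(b\otimes1_{n+1})$. Also, $\rho_1(d_1\otimes1)\rho_1^*$ is orthogonal to $P_1$, so it lies in $\her(b_1)$. These two facts give the remaining inequalities.
\end{proof}

\begin{prp}\label{prp:emb}
If $A$ is pure, then $j\colon\Cu(A)\to\Cu(A\otimes\ZZ)$ is an order-embedding.
\end{prp}
\begin{proof}
Suppose that $j(x)\leq j(y)$, and let $x'\ll x''\ll x$. By continuity of $\Cu$, there are $y'\ll y$ and $n$ such that $x''\leq y'$ holds in $\Cu(A\otimes Z_{n,n+1})$.

Apply Corollary \ref{cor:cut} with $\delta=1/(5n)$ to $x'\ll x''$ and to $y'\ll y$. We obtain $w_\pm\ll\omega_\pm$, $v_\pm\ll\nu_\pm$, $x_1\ll x_2$ and $y_1\ll y_2$. Writing $w=w_-+w_+$ and $v=v_-+v_+$, they satisfy
\begin{align*}
x'+\omega_-&\leq x_1,& x_2+\omega_+&\leq x'',& x_2&\leq x_1+\delta\cdot w,\\
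y'+\nu_-&\leq y_1,& y_2+\nu_+&\leq y,& y_2&\leq y_1+\delta\cdot v.
\end{align*}
In particular, $x_2+\omega_++\nu_-\leq y_2$ holds in $\Cu(A\otimes Z_{n,n+1})$. Choose $g'$ with $w_++v_-\ll g'\ll\omega_++\nu_-$. Lemma \ref{lma:compl} gives $c_0,c_1$ such that
\[
(n+1)c_0=nc_1,\quad ny_2\leq nx_2+c_0,\quad(n+1)x_1+c_1\leq(n+1)y_2,\quad(n+1)g'\leq c_1.
\]

Put $\gamma=1/(2n+2)$. Since $c_0\leq(1+\frac1{2n})\cdot c_0=(1-\gamma)\cdot c_1$, we have $c_0+\gamma\cdot c_1\leq c_1$. Therefore
\begin{align*}
x_1+\gamma\cdot c_1+ny_2&\leq(n+1)x_1+c_1+\tfrac15\cdot w\\
&\leq(n+1)y_2+\tfrac15\cdot w\\
&\leq y_2+ny_1+\tfrac15\cdot(w+v)\ \leq\ y+\tfrac15\cdot(w+v_-)+ny_1.
\end{align*}
We have $w\leq x_1+c_1$ and $ny_2\leq nx_2+c_0$, so $y_2\leq\infty(x_1+\gamma\cdot c_1)$. Also, $y_2\leq y$. Theorem \ref{thm:sep} thus allows us to cancel $ny_2$ against $ny_1$, and we obtain
\[
x_1+\gamma\cdot c_1\leq y+\tfrac15\cdot(w+v_-).
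\]

Let $\sigma=\omega_-+g'$. Then $w+v_-\ll\sigma\leq x_1+c_1\leq\infty y$, and
\[
(x'+\tfrac14\cdot\sigma)+\tfrac14\cdot\sigma\leq x_1+\gamma\cdot c_1\leq y+\tfrac15\cdot(w+v_-).
\]
A second application of Theorem \ref{thm:sep} gives $x'\leq y$. As $x'\ll x$ was arbitrary, $x\leq y$.
\end{proof}

\begin{lma}\label{lma:soft}
If $A$ is pure, then $t\cdot X\in j(\Cu(A))$ for all $X\in\Cu(A\otimes\ZZ)$ and $t\in(0,\infty)$.
\end{lma}
\begin{proof}
Let $Y\ll t\cdot X$, so that $Y\leq t\cdot X'$ for some $X'\ll X$. Write $X=[h]$. The algebra $\ZZ$ embeds unitally in the CAR algebra $\UU$, and it has approximately inner half flip \cite{JS}. So $h\otimes1\in A\otimes\ZZ\otimes\UU$ is approximately unitarily equivalent to an element of $A\otimes1\otimes\UU$. Approximating at a finite stage $M_n\subset\UU$, we find $x\in\Cu(A)$ with $nX'\leq j(x)\leq nX$. Then $Y\leq j(\frac tn\cdot x)\leq t\cdot X$. Now use Proposition \ref{prp:emb} and the last observation in \ref{pgr:cu}.
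\end{proof}

\begin{thm}\label{thm:main}
For any \ca{} $A$, the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $A$ is pure.
\item $\Cu(A)\cong\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$.
\item $\Cu(A)\cong\Cu(A\otimes\ZZ)$.
\item The map $j\colon\Cu(A)\to\Cu(A\otimes\ZZ)$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (i) and (ii) is proved in \cite[Section 7.3]{APT}. The implications (iv)$\implies$(iii)$\implies$(i) are clear.

Assume (i), with $A$ stable. By Proposition \ref{prp:emb}, we may regard $S=\Cu(A)$ as a subsemigroup of $T=\Cu(A\otimes\ZZ)$, and we regard $A$ as a subalgebra of $A\otimes\ZZ$. Given $X'\ll X$ in $T$, it suffices to find $x\in S$ with $X'\leq x\leq X$. Apply Lemma \ref{lma:room} in $A\otimes\ZZ$ to obtain $h$ and $\omega_\pm$. Put $\omega=\omega_-+\omega_+$ and $X_t=[(h-t)_+]$.

\emph{Step 1: approximation modulo an ideal.} Let $J\otimes\ZZ$ be the ideal generated by $h_{(2,3)}$, and let $\pi$ be the quotient map. Classes of elements of $J\otimes\ZZ$ are dominated by $\infty\omega$. The element $f=\min((h-2)_+,1)$ is a projection modulo $J\otimes\ZZ$. Since $A/J$ is pure, Proposition \ref{prp:V} shows that $\pi(f)$ is equivalent to a projection $e\in A/J$.

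Choose $r\in(A\otimes\ZZ)f$ with $\pi(r^*r)=\pi(f)$ and $\pi(rr^*)=e$. Let $\rho$ be the column with entries $r$ and $(f-r^*r)_+^{1/2}$. Then $f\leq\rho^*\rho\in\her(f)$. After replacing $A$ by $M_2(A)$, the element $h_1=\rho\rho^*$ satisfies
\[
\pi(h_1)=e,\qquad[h_1]\leq X_2,\qquad X_3\leq[(h_1-\tfrac34)_+].
\]

Let $l\in A$ be a positive contraction lifting $e$. Put $y_0=l+(1-l)^{1/2}u(1-l)^{1/2}$, where $u$ runs through an approximate unit of $J$. Then $y_0$ is a positive contraction lifting $e$. Moreover $\|(1-y_0)h_1\|\to0$, because $(1-l)^{1/2}h_1\in J\otimes\ZZ$. By functional calculus on a suitable $y_0$, we obtain positive contractions $y_1,y,y_2\in A$ lifting $e$ with
\[
yy_1=y_1,\quad y_2y=y,\quad[y-y^2]\ll[y_0-y_0^2],\quad\|y_1h_1y_1-h_1\|<\tfrac14.
\]
The element $k=\min(y_1h_1y_1,1)$ then satisfies
\[
yk=k,\qquad\pi(k)=e,\qquad[k]\leq X_2,\qquad X_3\leq[(k-\tfrac12)_+].
\]
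Both $y_0-y_0^2$ and $y_2-k$ are positive elements of $J\otimes\ZZ$. So there are $w\ll\omega$ and $M\geq1$ with
\[
[y-y^2]\leq Mw,\qquad[(y_2-k-\tfrac12)_+]\leq Mw.
\]

\emph{Step 2: making the boundary small.} Fix $0<\delta<1/(12M)$, and apply Lemma \ref{lma:small} to $y$ in $A$. The resulting element $y'$ satisfies $y'k=k$ and $y'\leq y_2$. Put
\[
Y=[(y'-\tfrac12)_+]\in S,\qquad Y'=[(y'-\tfrac23)_+],\qquad C=[(y'-k-\tfrac12)_+].
\]
Then $Y'\ll Y\leq Y'+\delta M\cdot w$ and $C\leq Mw$. Functional calculus for the commuting pair $y',k$ gives
\[
X_3+C\leq Y\leq X_2+C.
\]
Choose $C'\ll C$ with $Y'\leq X_2+C'$, and note that $C'\leq(1-\delta)\cdot C'+2\delta M\cdot w$. Define
\[
D'=(1-\delta)\cdot C'+3\delta M\cdot w,\qquad D=1\cdot C+\tfrac14\cdot\omega,\qquad\tilde Y=Y+\tfrac12\cdot\omega_+.
\]
Then $D'\ll D\leq\infty\omega$ and $Y\leq X_2+D'$. By Lemma \ref{lma:soft}, the elements $D$, $\tilde Y$ and $\frac14\cdot\omega$ belong to $S$. Since $X'+\omega_-\leq X_3$ and $X_2+\omega_+\leq X$, we have
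\begin{equation}\label{eq:sandwich}
X'+\tfrac14\cdot\omega+D\ \leq\ \tilde Y\ \leq\ X+D'.
\end{equation}

\emph{Step 3: subtraction.} Choose $D_1,D_2,D_3,g\in S$ such that
\[
D'\ll D_1\ll D_2\ll D_3\ll D,\qquad g\ll\tfrac14\cdot\omega,\qquad D_3\leq\infty g.
\]
Apply (O5) in $S$ to $D_2+\frac14\cdot\omega\leq\tilde Y$. We obtain $x\in S$ with $g\leq x$ and $x+D_1\leq\tilde Y\leq x+D_2$. By \eqref{eq:sandwich},
\[
x+D_1\leq X+D'\qquad\text{and}\qquad(X'+\tfrac14\cdot\omega)+D_3\leq x+D_2.
\]
The element $D_3$ is dominated by each of $\infty x$, $\infty X$ and $\infty(\frac14\cdot\omega)$. So Theorem \ref{thm:sep}, applied in $A\otimes\ZZ$, gives $X'\leq x\leq X$.
\end{proof}

\section{Applications to \ca{}s of low rank}\label{sec:low}

\begin{pgr}[Passing from UHF algebras to $\ZZ$]\label{pgr:E}
Let $\UU_n$ be the UHF algebra of type $n^\infty$, so that $\UU_6=\UU_2\otimes\UU_3$ and $\ZZ\otimes\UU_n\cong\UU_n$. Let $\EE$ be the algebra of paths in $\UU_6$ that start in $\UU_2$ and end in $\UU_3$. It embeds unitally in $\ZZ$ \cite[Proposition 2.2]{R04}. Put $B=A\otimes\ZZ$. Since $\ZZ$ is strongly self-absorbing \cite{TW}, there are $*$-homomorphisms $\psi_i\colon B\otimes\EE\to B$ with $\psi_i(b\otimes1)\to b$ for all $b\in B$, and they are unital if $B$ is. As in \cite{R04,RW}, we solve a problem over $\UU_2$ and over $\UU_3$, and then connect the solutions over $\UU_6$.
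\end{pgr}

\begin{pgr}[Real rank zero]\label{pgr:rr0}
If $A$ has real rank zero, then $\Cu(A)$ is the completion of $\V(A)$ with its algebraic preorder \cite[Section 5.5]{APT}. If $A$ also has no elementary subquotients, then every element of $\V(A)$ has the form $2y+3z$ \cite[Theorem 9.1]{TV}. By iteration, every element is a finite sum $\sum n_ix_i$ with all $n_i$ as large as we please. It follows that $\V(A)$ and $\Cu(A)$ are almost divisible. It also follows that, for any $k$, every $x\in\V(A)$ can be written as $3^ky+2^kz$, where $y$ and $z$ each generate the same order ideal as $x$.
\end{pgr}

\begin{thm}\label{thm:rr0}
Let $A$ have real rank zero. Then $A\otimes\ZZ$ has real rank zero if and only if $A$ has no elementary subquotients. In that case, $\Cu(A\otimes\ZZ)$ is the completion of $\V(A)^\natural$.
\end{thm}
\begin{proof}
If $A$ has an elementary subquotient, then $\ZZ$ is a corner of a subquotient of $B=A\otimes\ZZ$. So $B$ does not have real rank zero.

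Assume that $A$ has no elementary subquotients. Let $h\in B_+$ and $\varepsilon>0$. The algebras $B\otimes\UU_n\cong A\otimes\UU_n$ have real rank zero. In such an algebra, for $0<s<t$, there is a projection between $\chi_{[t,\infty)}(h)$ and $\chi_{(s,\infty)}(h)$, by Brown's interpolation theorem \cite{Br}. Using four consecutive intervals, we find projections $e_0,f_0\in B\otimes\UU_2$ and $e_1,f_1\in B\otimes\UU_3$ with
\[
\chi_{[\varepsilon,\infty)}(h)\leq e_0\leq e_1\leq f_0\leq f_1\leq\chi_{(\varepsilon/2,\infty)}(h).
\]

By Proposition \ref{prp:V}, the class of $f_0-e_1$ comes from $\V(A\otimes\UU_6)$. So it has the form $x/6^k$ with $x\in\V(A)$. Write $x=3^ky+2^kz$ as in \ref{pgr:rr0}, and put $\beta=y/2^k\in\V(B\otimes\UU_2)$ and $\alpha=z/3^k\in\V(B\otimes\UU_3)$. Then $f_0-e_1=a'+b'$ for projections $a',b'\in B\otimes\UU_6$ of classes $\alpha$ and $\beta$, which generate the same ideal.

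It follows that $\beta<_s[f_0-e_0]$ in $\V(B\otimes\UU_6)$. After multiplying by a power of $3$, we see that the same holds in $\V(B\otimes\UU_2)$. As in the proof of Proposition \ref{prp:V}, there is a projection $b\leq f_0-e_0$ in $B\otimes\UU_2$, of class $\beta$, such that $f_0-e_0-b$ generates an ideal containing $b$.

Let $G$ be the corner of $B\otimes\UU_6$ with unit $f_0-e_0$. Corners of $B\otimes\UU_6$ absorb $\UU_6$, and hence $\ZZ$, so Jiang's theorems in \ref{pgr:Z} apply to them. The projections $b$ and $b'$ are equivalent and have full complements in $G$. Hence $b'=ubu^*$ for a unitary $u\in G$. Multiplying $u$ on the right by $b+v$, where $v$ is a suitable unitary of the full corner $(1-b)G(1-b)$, we may assume that $[u]=0$ in $\K_1(G)$. Thus $b$ and $b'$ are homotopic in $G$. In the same way, $a'$ is homotopic under $f_1-e_1$ to a projection $a\in B\otimes\UU_3$.

We now have a path of projections between $e_0$ and $f_1$ that runs from $f_0-b$, through $f_0-b'=e_1+a'$, to $e_1+a$. It defines a projection $p\in B\otimes\EE$ with $p(h-\varepsilon)_+=(h-\varepsilon)_+$ and $\min(2h/\varepsilon,1)\,p=p$. For large $i$, the projection $\psi_i(p)$ is close to a projection $q\in\her(h)$ with $\|h-qh\|<2\varepsilon$. So hereditary subalgebras of $B$ have approximate units of projections, and $B$ has real rank zero \cite[Theorem 2.6]{BP}. The last assertion follows from Proposition \ref{prp:V}.
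\end{proof}

For the next result, recall that $\Cu(A\otimes\UU_n)$ is the inductive limit of $\Cu(A)$ under multiplication by $n$. The pullback below therefore depends only on $\Cu(A)$.

\begin{thm}\label{thm:sr1}
Let $A$ have stable rank one. Then $A\otimes\ZZ$ has stable rank one, and
\[
\Cu(A\otimes\ZZ)\cong\Cu(A\otimes\UU_2)\times_{\Cu(A\otimes\UU_6)}\Cu(A\otimes\UU_3).
\]
The right-hand side is the set of pairs with the same image in $\Cu(A\otimes\UU_6)$, ordered componentwise.
\end{thm}
\begin{proof}
For any \ca{} $D$, the group $\K_1(D\otimes\UU_6)=\K_1(D)\otimes\mathbb Z[\frac16]$ is the sum of the images of $\K_1(D\otimes\UU_2)$ and $\K_1(D\otimes\UU_3)$. We combine this with Rieffel's theorem \cite[Theorem 2.10]{Ri} that, for stable rank one, $\K_1$ is the group of homotopy classes of unitaries.

\emph{Stable rank.} We may assume that $A$ is unital. Let $b=v|b|$ be an element of $B=A\otimes\ZZ$, and let $\varepsilon>0$. The algebras $B\otimes\UU_n\cong A\otimes\UU_n$ have stable rank one. By R\o rdam's theorem, there are unitaries $u_0\in B\otimes\UU_2$ and $u_1\in B\otimes\UU_3$ with $u_if(|b|)=vf(|b|)$ whenever $f$ vanishes on $[0,\varepsilon]$. Then $u=u_1^*u_0$ lies in $1+D\otimes\UU_6$, where $D=\her((2\varepsilon-|b|)_+)$.

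By the first paragraph, there are unitaries $v_0\in1+D\otimes\UU_2$ and $v_1\in1+D\otimes\UU_3$, and a path of unitaries $w_t\in1+D\otimes\UU_6$ from $v_0$ to $v_1u$. The path $u_0w_t^*$ defines a unitary $\tilde u\in B\otimes\EE$ with $\|\tilde u(|b|-2\varepsilon)_+-b\|\leq2\varepsilon$. Applying the maps $\psi_i$, we see that $b$ has distance at most $2\varepsilon$ from the invertibles of $B$.

\emph{A gluing principle.} Let $C$ be stable and of stable rank one. Consider countably generated Hilbert modules $H_0$ over $C\otimes\UU_2$ and $H_1$ over $C\otimes\UU_3$, together with an identification of $H_0\otimes\UU_3$ and $H_1\otimes\UU_2$ with one module $H$. The paths in $H$ from $H_0$ to $H_1$ form a countably generated module $\hat H$ over $C\otimes\EE$. Given a second such system $G_0,G_1,G$, we claim that
\begin{equation}\label{eq:glue}
[H_0]\leq[G_0]\text{ and }[H_1]\leq[G_1]\implies[\hat H]\leq[\hat G].
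\end{equation}
By \cite[Theorem 3]{CEI}, there are isometric embeddings $V_i\colon H_i\to G_i$, and these extend to $H\to G$. Let $\xi$ be a generator of $\hat H$, and let $\varepsilon>0$. Apply the third case of Lemma \ref{lma:move} to the images under $V_0$ and $V_1$ of a cut-down of a generator of $H$. This gives a unitary $U\in1+\KK(G)$ with $\|(UV_0-V_1)\xi(t)\|<\varepsilon$ for all $t$.

The modules $G_0$, $G_1$ and $G$ give compatible Morita equivalences of their algebras of compact operators with $J\otimes\UU_2$, $J\otimes\UU_3$ and $J\otimes\UU_6$, for an ideal $J$ of $C$. So there are unitaries $U_i\in1+\KK(G_i)$ such that $U_0$ is homotopic to $U_1U$. Let $T_t$ be the path that goes from $U_0V_0$ to $U_1UV_0$ along this homotopy, and then linearly to $U_1V_1$. Then $\eta(t)=T_t\xi(t)$ defines $\eta\in\hat G$ with $\|\ip\eta\eta-\ip\xi\xi\|\leq2\varepsilon\|\xi\|$. This proves \eqref{eq:glue}.

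\emph{The pullback.} Assume that $A$ is stable. By Theorem \ref{thm:main}, we may identify $\Cu(B\otimes\UU_n)$ with $\Cu(A\otimes\UU_n)$, which gives a map from $\Cu(B)$ to the pullback. Suppose that the images of $X,Y\in\Cu(B)$ are comparable. Then \eqref{eq:glue}, with $C=B$, shows that $X\leq Y$ holds in $\Cu(B\otimes\EE)$. Applying the maps $\psi_i$ gives $X\leq Y$.

Finally, let $(x_0,x_1)$ be in the pullback. Modules with the same class are isomorphic in stable rank one \cite[Theorem 3]{CEI}. So there is a system $H_0,H_1,H$ over $A$ with $[H_i]=x_i$. Let $X\in\Cu(B)$ be the image of $[\hat H]$ under $\EE\subset\ZZ$. Let $\UU$ be a second copy of $\UU_2$, and let $H'$ be the copy of $H_0$ over $A\otimes\UU$. We have $[H_0\otimes\UU]=[H'\otimes\UU_2]$, because the flip on $\UU_2\otimes\UU$ is approximately inner. We also have $[H_1\otimes\UU]=[H'\otimes\UU_3]$, because $x_0$ and $x_1$ have the same image. Now \eqref{eq:glue}, with $C=A\otimes\UU$, gives $[\hat H\otimes\UU]=[H'\otimes\EE]$. Thus $X$ maps to $x_0$, and by symmetry also to $x_1$.
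\end{proof}

We finish with the axiom of almost algebraic order. The next result describes the order on compact elements of $S\otimes_{\Cu}\Cu(\ZZ)$ without the hypotheses of weak cancellation, (O5) and (O6) made in \cite[Theorem 6.6]{APP}.

\begin{prp}\label{prp:tensor}
Let $S$ be an algebraic, almost divisible $\Cu$-semigroup, and let $M$ be its subsemigroup of compact elements. For $x,y\in M$, write $x\sqsubseteq y$ if $y$ is obtained from $x$ by finitely many moves $c+a\mapsto c+b$, where $a,b,c\in M$ and either $a\leq b$ or $a<_sb$.
\begin{enumerate}[{\rm(i)}]
\item We have $x\otimes1\leq y\otimes1$ in $S\otimes_{\Cu}\Cu(\ZZ)$ if and only if $x\sqsubseteq y$.
\item If $u+v\leq u$ implies $v=0$ in $M$, then $x\mapsto x\otimes1$ is injective on $M$.
\end{enumerate}
\end{prp}
\begin{proof}
(i): The `if' direction holds because $S\otimes_{\Cu}\Cu(\ZZ)$ is almost unperforated. For the converse, note that $x\sqsubseteq y$ implies $Nx\leq Ny$ for all large $N$. So $(n+1)x\sqsubseteq ny$ implies $x<_sy$, and hence $x\sqsubseteq y$. The completion $T$ of the antisymmetrization of $(M,\sqsubseteq)$ is therefore almost unperforated. It is also almost divisible, since $M$ is. Thus $T\to T\otimes_{\Cu}\Cu(\ZZ)$ is an isomorphism \cite[Section 7.3]{APT}. If $x\otimes1\leq y\otimes1$, then applying the natural map $S\to T$ gives $x\sqsubseteq y$.

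(ii): Suppose that $x\sqsubseteq y\sqsubseteq x$. Consider a move $c+a\mapsto c+b$ in the resulting closed chain, with $(n+1)a\leq nb$. For large $m$ and $N=(n+1)m$, we have
\[
(Nc+mnb)+mb=N(c+b)\leq N(c+a)\leq Nc+mnb.
\]
Hence $b=0$, and so $a=0$. Every move in the chain is thus an inequality in $M$, and $x=y$.
\end{proof}

\begin{cor}\label{cor:O5}
Let $A$ be a \ca{} of real rank zero with no elementary subquotients. The following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\V(A)$ is almost unperforated.
\item $\Cu(A)$ is almost unperforated.
\item $\Cu(A)\cong\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$.
\item $\Cu(A)\cong\Cu(A\otimes\ZZ)$.
\end{enumerate}
If $A$ is stably finite, they are also equivalent to:
\begin{enumerate}[{\rm(v)}]
\item $\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$ satisfies {\rm(O5)}.
\end{enumerate}
\end{cor}
\begin{proof}
Conditions (i)--(iv) are equivalent by \ref{pgr:rr0} and Theorem \ref{thm:main}, and (iii) implies (v).

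Assume (v), with $A$ stably finite. We follow the proof of \cite[Theorem 6.9]{APP}, using Proposition \ref{prp:tensor} in place of separativity. By \cite[Theorem 6.5]{APP}, the semigroup $\Cu(A)\otimes_{\Cu}\Cu(\ZZ)$ is algebraic, and its compact elements are the $x\otimes1$ with $x\in\V(A)$. By (O5), these are algebraically ordered. If $x<_sy$ in $\V(A)$, then $x\otimes1\leq y\otimes1$, so $(x+z)\otimes1=y\otimes1$ for some $z\in\V(A)$. Proposition \ref{prp:tensor}(ii) gives $x+z=y$.
\end{proof}

We have shown that $\Cu(A)$ determines $\Cu(A\otimes\ZZ)$ when $A$ is pure, when $A$ has stable rank one, and when $A$ is stably finite of real rank zero with no elementary subquotients. Our methods do not decide the general case.

\begin{prbl}
Does $\Cu(A)\cong\Cu(B)$ imply $\Cu(A\otimes\ZZ)\cong\Cu(B\otimes\ZZ)$ for arbitrary \ca{}s $A$ and $B$?
\end{prbl}

\end{document}
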